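\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\vp}{\varphi}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Vh}{V_{\rm hat}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}

\title{\bf Hypernatural attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a version of hypernatural inflation in which the axion drives all observable e-foldings and the predictions agree with current data. The Poincar\'e disk and the Mexican hat are those of the original model, and only the $U(1)$ breaking term is changed. As the decay constant grows, the valley of the hat approaches the boundary of the disk. Unless the hat is centered, it does so tangentially, at a single point, and a smooth breaking term then produces a power-law plateau instead of a cosine. The simplest model gives $n_s=1-3/(2N)$ and $r=\sqrt{12\alpha}/N^{3/2}$, in place of $n_s=1-2/N$ and $r=8/N$. In contrast with earlier polynomial $\alpha$-attractors, $r$ is fixed by the curvature of the moduli space. We derive this result from the full two-field equations, for any nonzero dilaton mass at large $N$. For superpotential breaking terms bounded by the height of the plateau, this value of $r$ is a sharp lower bound. A decay constant $f\gtrsim 3.4\,\alpha^{1/4}$ is enough to fit the data, so $f$ may be sub-Planckian.
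\end{abstract}

\tableofcontents
\parskip 6pt

\section{Introduction}

In this paper we return to natural inflation in multifield $\alpha$-attractors, which was introduced under the name of hypernatural inflation by Linde, Wang, Welling, Yamada and Ach\'ucarro \cite{hyper}. The scalar field of an $\alpha$-attractor \cite{KLR,CKLR} lives on the Poincar\'e disk $|Z|<1$. In Planck units its metric is
\be\label{metric}
ds^2=\frac{4L^2\,dZ\,d\bar Z}{(1-Z\bar Z)^2}=d\vp^2+L^2\sinh^2\frac{\vp}{L}\,d\theta^2\ ,\qquad
Z=e^{i\theta}\tanh\frac{\vp}{2L}\ ,\qquad L\equiv\sqrt{\frac{3\alpha}{2}}\ .
\ee
Inflation in the radial (dilaton) direction gives $n_s=1-2/N$ and $r=12\alpha/N^2$ at a large number of e-foldings $N$, even if the angle $\theta$ is light \cite{univ}.

The model of \cite{hyper} is based on the Mexican hat potential
\be\label{hat}
\Vh=V_0\,(1-c^{-2}Z\bar Z)^2\ .
\ee
Its valley $|Z|=c$ has length $2\pi f$, with
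\be\label{f}
f=\frac{2Lc}{1-c^2}\ ,
\ee
so the axion decay constant becomes arbitrarily large as $c\to1$. A small $U(1)$ breaking term then gives the cosine potential of natural inflation \cite{FFO}.

However, as the authors of \cite{hyper} pointed out, this does nothing for the observational status of natural inflation. A long axion stage at large $f$ gives $n_s=1-2/N$ and $r=8/N\approx0.14$. A short one lowers $n_s$. The present constraints are $r<0.034$ at 95\% confidence and
\be\label{data}
n_s=0.9682\pm0.0032\ \ \text{(CMB)}\ ,\qquad n_s=0.9728\pm0.0029\ \ \text{(CMB+DESI)}
\ee
\cite{Balkenhol}, although the second value combines data sets that are in some tension \cite{tension}. The axion-driven regime of \cite{hyper} is now excluded.

Later work went in three directions. In two-field descendants and relatives of this model, the CMB scales leave the horizon while the radial field is still rolling \cite{dilax,MGK,LKM}. In single-axion models, the cosine can be flattened by extra harmonics \cite{multi,elliptic}, by modified gravity \cite{FNS,Palatini}, or by strong gauge dynamics. The last option, pure natural inflation \cite{pure}, fits the data well \cite{pureACT}, with the width and the power of the plateau as free parameters.

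The third direction is closest to this paper. Potentials that behave as $V\propto1-\mu^2/\phi^2$ at large values of a canonical field $\phi$ are known to give \cite{KKLTI}
\be\label{P}
n_s=1-\frac{3}{2N}\ ,\qquad r=\frac{\sqrt2\,\mu}{N^{3/2}}\ ,
\ee
which matches \rf{data}. Kallosh and Linde obtained such polynomial attractors on the Poincar\'e disk in two ways. In \cite{poly} the derivative of the potential is singular at the boundary. In \cite{unif} the potential is regular, but the polynomial regime lies at $\vp\ll\sqrt{6\alpha}$, where the curvature of the disk plays no role. In both cases $\mu$ is a new parameter, and the relation between $r$ and the geometry is lost \cite{dilax}. One can also raise $n_s$ by adding a waterfall field \cite{hybrid,waterfall}.

In this paper we will show that the axion of hypernatural inflation is itself a polynomial attractor, once the breaking of $U(1)$ is no longer truncated to a single harmonic. At large $f$ and $N$, the simplest model gives
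\be\label{main}
n_s=1-\frac{3}{2N}\ ,\qquad r=\frac{\sqrt{12\alpha}}{N^{3/2}}\ .
\ee
Its potential is analytic on the closed disk for every finite $f$. It contains no additional scalar, and $\mu^2=6\alpha$ is fixed by the geometry. We will find the large $f$ limit for a general smooth breaking term, establish it in the two-field theory, and prove that \rf{main} is the smallest value of $r$ in a class of supergravity models. The formulas \rf{P} are not new. What is new is their origin in the axion valley, the universality of this mechanism, and the resulting value of $\mu$.

As in \cite{hyper}, we work in $\mathcal N=1$ supergravity and do not attempt an embedding in string theory.

\section{$U(1)$ breaking for $\alpha$-attractors in supergravity}\label{sec:sugra}

We start from the $U(1)$-symmetric models of \cite{Yamada,hyper}, which use a nilpotent superfield, $S^2=0$. To break the symmetry we add a stabilizer coupling of the type studied in \cite{Rube}. The stabilizer $X$ obeys the constraint $SX=0$, which removes its scalar component \cite{KS,DDF}. We take
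\be\label{KW}
K=-3\alpha\log(1-Z\bar Z)+S+\bar S+G_{S\bar S}\,S\bar S+\frac{X\bar X}{(1-Z\bar Z)^{3\alpha}}\ ,\qquad W=W_0+XF(Z)\ ,
\ee
where $F$ is holomorphic and, as in \cite{Yamada,hyper},
\be
G_{S\bar S}=\frac{|W_0|^2}{(1-Z\bar Z)^{3\alpha}\,\Vh+3|W_0|^2(1-\alpha Z\bar Z)}\ .
\ee
At $S=X=0$ the K\"ahler metric is diagonal, and $D_ZW=K_ZW_0$, $D_SW=W_0$, $D_XW=F$. Therefore
\be\label{V}
V=\frac{|W_0|^2\big(G_{S\bar S}^{-1}+3\alpha Z\bar Z-3\big)+(1-Z\bar Z)^{3\alpha}|F|^2}{(1-Z\bar Z)^{3\alpha}}=\Vh+|F(Z)|^2\ .
\ee
The $U(1)$ symmetry is broken only by the superpotential, and it is restored at $F=0$. The potential is non-negative for every $\alpha$. By comparison, the superpotential breaking tried in Appendix B of \cite{hyper} made $V$ unbounded from below for $\alpha>1/3$.

The half-plane version follows from the replacements $1-Z\bar Z\to T+\bar T$ and $1-\alpha Z\bar Z\to1-\alpha$. In both versions $G_{S\bar S}>0$ for $\alpha<1$. For larger $\alpha$ the embedding relies on the argument of \cite{stream} that the sign of $G_{S\bar S}$ is immaterial. The rest of the paper uses only the bosonic action.

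\section{Axion plateau in disk variables: T-models with a Mexican hat}\label{sec:T}

We keep the hat \rf{hat} and choose
\be\label{F}
F=\Lambda^2\,\frac{1+\beta c}{2c}\;\frac{Z+c}{1+\beta Z}\ ,\qquad 0\le\beta<1\ .
\ee
The potential is analytic for $|Z|\le1$ and has a Minkowski minimum at $Z=-c$. For now we assume that $\Lambda$ is small enough for the field to stay in the valley; see Appendix \ref{app:range}.

The canonical axion in the valley is $a=f(\pi-\theta)$. There one has
\be
|Z+c|^2=4c^2\sin^2\frac{a}{2f}\ ,\qquad
|1+\beta Z|^2=(1+\beta c)^2\sin^2\frac{a}{2f}+(1-\beta c)^2\cos^2\frac{a}{2f}\ ,
\ee
and so
\be\label{Va}
V(a)=\Lambda^4\,\frac{\tan^2\frac{a}{2f}}{k+\tan^2\frac{a}{2f}}\ ,\qquad k=\Big(\frac{1-\beta c}{1+\beta c}\Big)^2\ .
\ee
For $\beta=0$ this is $\Lambda^4\sin^2(a/2f)$, the potential of \cite{hyper}. For $k\ll1$ it is a periodic plateau, with a dip of width
\be
\mu\equiv2f\sqrt k\ .
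\ee

The value $\beta=c$ is distinguished. In that case $F$ is proportional to
\be\label{Phi}
\Phi=\frac{Z+c}{1+cZ}\ ,
\ee
and $Z\to\Phi$ is the isometry of the disk that moves the vacuum to the origin. Thus $|F|^2\propto\Phi\bar\Phi$ is the simplest T-model potential \cite{KLR}, centered on the vacuum. We will call this the minimal model. It has as many continuous parameters as the model of \cite{hyper}, and
\be\label{minimal}
k=\frac{L^2}{L^2+f^2}\ ,\qquad \mu^2=\frac{6\alpha f^2}{L^2+f^2}\ .
\ee
The width of the dip stays finite when $f\to\infty$, and the potential becomes
\be\label{KKLTI}
V(a)=\Lambda^4\,\frac{a^2}{a^2+6\alpha}\ .
\ee
Together with \rf{P}, this gives \rf{main}.

The power law has a geometric explanation. The T-model potential is $\tanh^2(d/2L)$, where $d$ is the geodesic distance from the vacuum, so it approaches its plateau exponentially in $d$. But the valley is not a geodesic, and a curved path in hyperbolic space can be exponentially longer than the distance between its ends, a fact used in another context in \cite{Bravo}. At $f=\infty$ one has $\sinh(d/2L)=a/2L$, which turns the exponential of $d$ into a power of $a$.

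\section{Universality of the large $f$ limit}\label{sec:univ}

We will now show that the plateau does not depend on the choice \rf{F}. Let $\Phi$ be a disk coordinate, and let the breaking term $U(\Phi,\bar\Phi)$ be any fixed function that is smooth on the closed disk. The valley of a $U(1)$-symmetric hat is a hyperbolic circle, and hence also a Euclidean one. In general it is not centered at $\Phi=0$. After a rotation it can be written as
\be
\Phi=b+\varrho\,e^{i\psi}\ ,\qquad b\ge0\ ,\qquad b+\varrho<1\ .
\ee
Along this circle
\be
1-\Phi\bar\Phi=\delta_+\cos^2\frac\psi2+\delta_-\sin^2\frac\psi2\ ,\qquad \delta_\pm=1-(b\pm\varrho)^2\ ,
\ee
and the element of length is
\be
|da|=\frac{2L\varrho\,|d\psi|}{1-\Phi\bar\Phi}=\frac{4L\varrho\,|d\tan\frac\psi2|}{\delta_++\delta_-\tan^2\frac\psi2}\ .
\ee
We integrate from $\psi=\pi$, the point farthest from the boundary, and obtain
\be\label{map}
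\tan\frac\psi2=\ell\,\sigma\ ,\qquad \sigma\equiv\frac1{2f}\cot\frac a{2f}\ ,\qquad
f=\frac{2L\varrho}{\sqrt{\delta_+\delta_-}}\ ,\qquad \ell=\frac{4L\varrho}{\delta_-}\ .
\ee

The decay constant diverges when $b+\varrho\to1$ at fixed $b<1$. There are two different cases.

For $b=0$ the whole valley approaches the boundary. Then $\ell=2f$ and $\psi=\pi-a/f$, so the potential is stretched uniformly. Inflation at fixed $N$ probes only its quadratic minimum. This is the limit taken in \cite{hyper}.

For $0<b<1$ the valley becomes a horocycle, a circle tangent to the boundary at $\Phi=1$. Now $\delta_-\to4b\varrho$, so $\ell\to L/b$ stays finite, while $\sigma\to1/a$. All of the stretching takes place near $\psi=0$. Suppose that $U=\Lambda^4>0$ at that point. Since $\psi=2\ell\sigma+O(\sigma^3)$, Taylor's theorem gives
\be\label{taylor}
V=\Lambda^4\big[1-\nu\sigma-\mu^2\sigma^2+O(\sigma^3)\big]\ ,\qquad
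\nu=-2\ell\,\frac{U_\psi}{U}\Big|_{\psi=0}\ ,\qquad \mu^2=-2\ell^2\,\frac{U_{\psi\psi}}{U}\Big|_{\psi=0}\ .
\ee
The coefficients and the remainder stay bounded as $f\to\infty$.

If $\nu\neq0$, we choose the sign of $a$ so that $\nu>0$. If the model is symmetric under $\Phi\to\bar\Phi$, then $\nu=0$, and the field rolls away from the point of tangency for $\mu^2>0$. At $f=\infty$ both cases have the form
\be\label{Cj}
V=\Lambda^4\big[1-Ca^{-j}+O(a^{-j-1})\big]\ ,\qquad (j,C)=(1,\nu)\ \text{ or }\ (2,\mu^2)\ .
\ee
Up to relative corrections $O(1/a)$, the slow-roll formulas give
\be\label{SR}
N=\frac{a^{j+2}}{j(j+2)C}\ ,\qquad 1-n_s=\frac{2j(j+1)C}{a^{j+2}}\ ,\qquad r=\frac{8j^2C^2}{a^{2j+2}}\ .
\ee
For $j=2$ this is \rf{P}. For $j=1$ it is
\be\label{odd}
n_s=1-\frac4{3N}\ ,\qquad r=\frac{8\,\nu^{2/3}}{(3N)^{4/3}}\ .
\ee
When both terms contribute, with $\nu,\mu^2>0$, the spectral index lies between these two values; see Appendix \ref{app:bounds}.

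Thus, for a fixed breaking term, the valleys of infinite length form a two-parameter family, labeled by the position of their Euclidean center. The limit of \cite{hyper} is a single point of this family. At the other points the breaking term enters the large $N$ predictions only through its leading Taylor coefficient.

A simple example is the quartic polynomial
\be\label{quartic}
V=\lambda\,\big(|\Phi-b|^2-b^2\big)^2+M^2\,\Phi\bar\Phi\ ,\qquad 0<b<\tfrac12\ .
\ee
With a flat kinetic term this is ordinary natural inflation: a Mexican hat for $\Phi-b$ with a linear tilt, and $V=4b^2M^2\cos^2(\psi/2)$ in the valley. On the Poincar\'e disk, \rf{map} turns the same expression into \rf{Va} with $k=1-4b^2$. This is the axion potential of the minimal model with $b=c/(1+c^2)$. The hat in \rf{quartic} is not invariant under an isometry, and its radial mass squared $2\lambda b^2(1-\Phi\bar\Phi)^2/L^2$ varies along the valley. For $\alpha\lesssim1$ and $b\approx1/2$, the field stays in the valley if $\lambda k^2\gg M^2$.

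\section{Axion plateau in half-plane variables: E-models}\label{sec:E}

The limit $f=\infty$ is best described by the variable
\be
T=\frac{1+\Phi}{1-\Phi}=t+i\vartheta\ ,\qquad t=e^{-\chi/L}\ ,\qquad \vartheta=\frac aL\ ,
\ee
in terms of which
\be
ds^2=L^2\,\frac{dt^2+d\vartheta^2}{t^2}=d\chi^2+e^{2\chi/L}da^2\ .
\ee
The point of tangency is at $T=\infty$, and the $U(1)$ symmetry becomes the shift of $a$. From \rf{Phi},
\be
\frac{c^2-Z\bar Z}{1-c^2}=\frac{1-\Phi\bar\Phi}{|1-c\Phi|^2}-1\ \longrightarrow\ t-1\qquad(c\to1)\ .
\ee
We hold $V_0(1-c^2)^2$ fixed, call it $V_0$ again, and write $\Lambda^4=AV_0$. The minimal model becomes
\be\label{ET}
V=V_0\left[\Big(1-\frac{T+\bar T}2\Big)^2+A\,\Big|\frac{T-1}{T+1}\Big|^2\right]
=V_0\left[(1-t)^2+A-\frac{4At}{(1+t)^2+\vartheta^2}\right].
\ee
This is the sum of the simplest E-model and the simplest T-model. Either term alone gives $n_s=1-2/N$. Their sum reduces to \rf{KKLTI} in the valley $t=1$, and gives $n_s=1-3/(2N)$.

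On the axion plateau the dilaton has mass squared $m^2=2V_0/L^2$, so that
\be
\frac{m^2}{H^2}=\frac{4}{\alpha A}\ .
\ee
So far we have assumed that it is heavy. We will now remove this assumption.

\section{Equations of motion and the attractor regime}\label{sec:EOM}

Consider $V=\Vh(\chi)+U$, where $\Vh$ is smooth, with $\Vh=\frac12m^2\chi^2+O(\chi^3)$ and $m^2>0$. As before, $U$ is smooth on the closed disk near $T=\infty$ and equals $\Lambda^4>0$ there. We do not assume that $U$ is small, and we do not use the slow-roll approximation for the background.

Set $s=1/a$. Then
\be
\frac1T=\frac{Ls\,(Lst-i)}{1+L^2s^2t^2}\ ,
\ee
so $V$ is a smooth function of $(\chi,s)$ near the origin, and its term linear in $s$ does not depend on $\chi$:
\be\label{Vs}
V=\Vh(\chi)+\Lambda^4\big[1-\nu s-u(\chi)\,s^2+O(s^3)\big]\ ,\qquad u(0)=\mu^2\ .
\ee
We define $j$ and $C>0$ as in \rf{Cj}. The model \rf{ET} has $\nu=0$ and $u=4L^2e^{-\chi/L}$.

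Let a prime denote $H^{-1}$ times the time derivative, and introduce the velocities $p=\chi'$ and $q=e^{\chi/L}a'$. Then $\epsilon\equiv-H'/H=(p^2+q^2)/2$ and $H^2=V/(3-\epsilon)$. The exact homogeneous equations are
\begin{align}
\chi'&=p\ , & p'&=-(3-\epsilon)\big(p+\partial_\chi\ln V\big)+\frac{q^2}L\ ,\label{eq1}\\
s'&=-s^2e^{-\chi/L}q\ , & q'&=-(3-\epsilon)\big(q-s^2e^{-\chi/L}\,\partial_s\ln V\big)-\frac{pq}L\ .\label{eq2}
\end{align}
This system is smooth at $s=\chi=p=q=0$, which is a fixed point. Its linearization is
\be
s'=0\ ,\qquad q'=-3q\ ,\qquad \chi''+3\chi'+\frac{m^2}{H^2}\,\chi=0\ ,\qquad H^2=\frac{\Lambda^4}3\ .
\ee
One eigenvalue vanishes. The other three have negative real parts for every $m^2>0$, and the slowest decay rate is
\be\label{gamma}
\gamma={\rm Re}\left(\frac32-\sqrt{\frac94-\frac{m^2}{H^2}}\right)>0\ .
\ee

In this situation the center manifold theorem \cite{Carr} states the following. There is a locally invariant curve through the fixed point, tangent to the null eigenvector and differentiable to any given finite order. The distance of any solution from this curve decreases exponentially while the solution stays in a small neighborhood of the fixed point.

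The null eigenvector points along $s$, so on this curve $\chi$, $p$ and $q$ are functions of $s$ of order $s^2$. The first equation in \rf{eq2} gives $s'=O(s^4)$. Hence $p=\chi'$, $p'$ and $q'$ are all $O(s^5)$. The equations for $p'$ and $q'$ then give
\be\label{cm}
\chi=\frac{\Lambda^4u_\chi(0)}{m^2}\,s^2+O(s^3)\ ,\qquad q=-jC\,s^{j+1}\,[1+O(s)]\ ,
\ee
and therefore
\be\label{flow}
s'=jC\,s^{j+3}\,[1+O(s)]\ ,\qquad \epsilon=\tfrac12\,j^2C^2s^{2j+2}\,[1+O(s)]\ .
\ee
The dilaton mass has dropped out of the leading terms. Provided that inflation ends a finite number of e-foldings after the solution leaves the neighborhood, integration of \rf{flow} reproduces $N(a)$ in \rf{SR}.

In the model \rf{ET} the solution does reach the vacuum, for every $A>0$. Along it the energy density $3H^2$ decreases from its initial value $\Lambda^4$. Since $V\ge\Lambda^4|\Phi|^2$, the subsequent motion is confined to a compact region of phase space. Hubble friction then brings it to a stationary point of $V$. The derivative $V_\vartheta$ vanishes only at $\vartheta=0$, and there
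\be
V_t=2V_0\,(t-1)\left[1+\frac{2A}{(1+t)^3}\right].
\ee
So the only stationary point is the vacuum $T=1$.

We now turn to the perturbations. The trajectory is curved, so the curvature perturbation $\cR$ mixes with the transverse fluctuation $Q$. Their quadratic Lagrangian is \cite{Gordon,sidetracked}
\be
\frac{\mathcal L}{\sqrt{-g}}=-\epsilon\,(\partial\cR)^2-\frac12(\partial Q)^2-\frac12\Big(V_{;QQ}-\frac{2\epsilon H^2}{L^2}-\Omega^2\Big)Q^2+2\sqrt{2\epsilon}\,\Omega\,Q\,\dot\cR\ .
\ee
Here $\Omega=\kappa H\sqrt{2\epsilon}$ is the turning rate, and $\kappa$ is the geodesic curvature of the trajectory. Every line of constant $\chi$ has $\kappa=1/L$. By \rf{cm}, $d\chi/da=O(s^3)$ and $d^2\chi/da^2=O(s^4)$. Thus at small $s$ we have $\kappa\to1/L$, $V_{;QQ}\to m^2$ and
\be
\frac{\Omega^2}{H^2}\simeq\frac{2\epsilon}{L^2}\to0\ .
\ee
Outside the horizon the equations reduce to
\be\label{super}
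\cR'\simeq-\frac2L\,Q\ ,\qquad Q''+(3-\epsilon)\,Q'+\frac{V_{;QQ}+2\Omega^2}{H^2}\,Q\simeq0\ .
\ee
The turn more than compensates the negative contribution of the field space curvature to the mass. There is no geometric instability, and $Q$ decays at the rate $\gamma$.

For $\gamma N\gg1$ the background is nearly constant while $Q$ decays, and the calculation for a constant turn applies \cite{ChenWang,PiSasaki}. Its result is that the relative correction to the power spectrum is $(\Omega/H)^2$ times a function of $m/H$ which is finite for all $m>0$. The correction is largest for a light dilaton, where it follows directly from \rf{super}. A fluctuation $Q=H/2\pi$ adds $2Q/(L\gamma)$ to $|\cR|$, and it is uncorrelated with the adiabatic fluctuation $H/(2\pi\sqrt{2\epsilon})$. Therefore
\be\label{DP}
\frac{\Delta P_\cR}{P_\cR}\simeq\frac{8\epsilon}{L^2\gamma^2}\qquad(m\ll H)\ .
\ee
At fixed $m/H$ the correction is $O(\epsilon)$ and vanishes at large $N$. By the end of inflation $Q$ is exponentially small in $N$, so the last e-foldings do not change this conclusion.

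It follows that $r=16\epsilon$ and $1-n_s=2\epsilon+\epsilon'/\epsilon$ at leading order. With \rf{flow}, these are the expressions \rf{SR}. The large $N$ predictions \rf{P} and \rf{odd} therefore hold in the two-field theory for every $m>0$. In particular, the model \rf{ET} predicts \rf{main} for every $A>0$.

How large $N$ must be depends on $A$. In the model \rf{ET}, equation \rf{cm} reads $\chi/L=-AL/\sqrt{8N}$. The displacement is small for
\be\label{Acond}
A\ll\sqrt{8N}/L\ .
\ee
For $\alpha\lesssim1$ this also ensures that $\gamma N\gg1$ and that \rf{DP} is small. For $\alpha=1/3$ and $N=55$ the condition is $A\ll30$. Larger values of $A$ are the subject of Section \ref{sec:largeA}.

\section{Phenomenology}\label{sec:pheno}

For small $A$, the slow-roll predictions of the potential \rf{Va} can be found in closed form at any $f$ and $N$. They are derived in Appendix \ref{app:closed} and evaluated in Table \ref{tab}.

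\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\hline
Breaking term & $3\alpha$ & $f$ & $x$ & $n_s$ & $r$\\
\hline
cosine \cite{hyper}, $\beta=0$ & 1 & $3.14\ \ (c=0.8)$ & 274 & 0.898 & 0.0030\\
 & any & $\infty$ & -- & 0.964 & 0.144\\
\hline
minimal, $\beta=c$ & 1 & $3.14\ \ (c=0.8)$ & 24.9 & 0.971 & 0.0049\\
 & 1 & $\infty$ & 13.9 & 0.972 & 0.0052\\
 & 2 & $\infty$ & 9.57 & 0.971 & 0.0075\\
 & 3 & $\infty$ & 7.65 & 0.971 & 0.0093\\
 & 7 & $\infty$ & 4.72 & 0.970 & 0.0148\\
 & $10^{-2}$ & 1 & 264 & 0.971 & $4.6\times10^{-4}$\\
\hline
\end{tabular}
\caption{First-order slow-roll predictions for $N=55$, from \rf{Nx} and \rf{nsr}. The variable $x=k^{-1}\tan^2(a/2f)$ is evaluated at horizon crossing.}
\label{tab}
\end{table}

For the cosine one has $1-n_s=f^{-2}+r/4$. At $N=55$ the bound $r<0.034$ requires $f\lesssim4.8$, and then $n_s\lesssim0.95$. No value of $f$ is allowed.

All entries for the minimal model satisfy the bound on $r$, and lie within about one standard deviation of both values in \rf{data}. The parameters $\alpha=1/3$, $c=0.8$ are those of the hat drawn in Fig.~1 of \cite{hyper}. On this hat, changing $\beta$ from $0$ to $c$ moves $n_s$ from $0.898$ to $0.971$. At large $f$, the values $3\alpha=1,\dots,7$ motivated by maximal supersymmetry \cite{seven} give seven B-mode targets between $r=0.005$ and $r=0.015$.

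The decay constant need not be very large. We show in Appendix \ref{app:bounds} that on the plateau, at leading order,
\be\label{fbound}
\frac{1.5}N\le1-n_s\le\frac{1.7}N\qquad\text{for}\qquad f^4\ge0.4\,N\mu^2\ .
\ee
The minimal model has $\mu^2<6\alpha$, so at $N=55$ it is enough that $f\ge3.4\,\alpha^{1/4}$. This allows $f<1$ for $\alpha\lesssim0.007$. The requirement $f\gtrsim\sqrt N$ of \cite{hyper} is thus replaced by $f\gtrsim(\alpha N)^{1/4}$.

The initial angle need not be tuned either. It stays frozen during the preceding dilaton stage \cite{univ,hyper}. If it is distributed uniformly, as the $U(1)$ symmetry suggests, the axion stage lasts at least $N$ e-foldings with probability
\be
P=1-\frac{a(N)}{\pi f}=1-\frac2\pi\arctan\sqrt{kx}\ .
\ee
In the range \rf{fbound} one has $kx\le3$, so $P\ge1/3$. For the two minimal models with finite $f$ in Table \ref{tab}, $P\approx0.47$ and $0.46$.

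\section{Multifield evolution with a light dilaton}\label{sec:largeA}

When \rf{Acond} fails, the axion potential pulls the dilaton far from the minimum of the hat. This resembles the flattening mechanism of \cite{Dong}, except that here the displaced field is light. The model \rf{ET} can still be solved in the limit $A\to\infty$, with $\alpha$ and $N/A^2$ fixed.

Set $\vartheta^2=2Az$. At fixed $t$ and $z$,
\be
V=\Lambda^4\left[1+\frac1A\Big((1-t)^2-\frac{2t}z\Big)+O(A^{-2})\right].
\ee
All rates of change are at most $O(1/A)$, so the accelerations and the terms quadratic in the velocities are of higher order. The equations of motion become
\be\label{fastslow}
t'=-\frac{2t^2}{AL^2}\Big(t-1-\frac1z\Big)\ ,\qquad z'=-\frac{4t^3}{A^2L^2z}\ .
\ee
The dilaton relaxes at the rate $\gamma=2t^2/(AL^2)\ll1$, so both fields are light. But this rate exceeds that of $z$ by a factor of order $A$, and the solution follows the curve $t=1+1/z$. Along it $p=O(A^{-2})$ and $q=-8t^2/(L\vartheta^3)=O(A^{-3/2})$, which gives
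\be
\epsilon=\frac{4(1+z)^4}{A^3L^2z^7}\ .
\ee
The slope $dt/d\vartheta$ is $O(A^{-1/2})$ and $d^2t/d\vartheta^2=O(A^{-1})$, so again $\kappa\to1/L$. Equation \rf{DP} gives $\Delta P_\cR/P_\cR=8/(Az^3)\to0$. Using $1-n_s=\epsilon'/\epsilon$ and \rf{fastslow}, we find
\be\label{largeA}
N=\frac{A^2L^2}4\int_0^z\frac{\tilde z^4\,d\tilde z}{(1+\tilde z)^3}\ ,\qquad
1-n_s=\frac{4(1+z)^2(7+3z)}{A^2L^2z^5}\ ,\qquad r=\frac{64(1+z)^4}{A^3L^2z^7}\ .
\ee
The expansion breaks down only at $z\sim A^{-1/3}$, where $t\sim\vartheta\sim A^{1/3}$ and the T-model term takes over. The remaining $O(A^{1/3})$ e-foldings are negligible compared with $N\sim A^2$.

For $z\gg1$ these formulas return to \rf{main}. For $z\ll1$ they give $n_s=1-7/(5N)$. We show in Appendix \ref{app:bounds} that for all $z$
\be\label{window}
1-\frac3{2N}<n_s<1-\frac4{3N}\ .
\ee
At $N=55$ this is $0.9727<n_s<0.9758$. A light dilaton therefore has little effect on $n_s$, although it can lower $r$ considerably.

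For example, $\alpha=1/3$, $A=100$ and $N=55$ correspond to $z\approx1.07$. The dilaton mass squared is $3\gamma H^2\approx0.45H^2$, and \rf{largeA} gives $n_s\approx0.975$ and $r\approx1.4\times10^{-3}$. The neglected quantities $(1+t)^2/\vartheta^2$ and $\Delta P_\cR/P_\cR$ are about $0.04$ and $0.06$.

\section{Models with a bounded superpotential}\label{sec:bound}

For a general breaking term, $\mu$ in \rf{taylor} can take any value. In the supergravity models \rf{KW}, however, $U=|F|^2$ with $F$ holomorphic, and this leads to a lower bound.

Take $f=\infty$, and let the vacuum be a zero of $F$ of order $n\ge1$ lying in the valley. By an isometry we place the vacuum at $\Phi=0$ and the point of tangency at $\Phi=1$. The valley is then ${\rm Re}\,T=1$, where $|\Phi|^2=(1+6\alpha s^2)^{-1}$. We assume that $F$ is smooth up to the boundary near $\Phi=1$, and that the breaking term nowhere exceeds the height of the plateau:
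\be\label{bounded}
|F(\Phi)|\le|F(1)|=\Lambda^2\qquad\text{for}\quad|\Phi|<1\ .
\ee
By the maximum principle, this holds in particular when $F$ is continuous on the closed disk and $|F|$ is constant along the boundary, as in the monomial T-models.

Write $F=\Lambda^2\Phi^nB(\Phi)$. The Schwarz lemma, applied $n$ times, gives $|B|\le1$. In the valley this means that
\be
1-\nu s-\mu^2s^2+O(s^3)\ \le\ (1+6\alpha s^2)^{-n}
\ee
for both signs of $s$. Hence $\nu=0$, even without a reflection symmetry, and $\mu^2\ge6\alpha n$. All such models therefore have, at leading order in large $N$,
\be\label{rbound}
n_s=1-\frac3{2N}\ ,\qquad r\ \ge\ \frac{\sqrt{12\alpha n}}{N^{3/2}}\ .
\ee

The bound is saturated only by $F\propto\Phi^n$. Indeed, if $B$ is not constant, then $B_0\equiv|B(0)|<1$, and the Schwarz--Pick lemma gives $|B|\le(|\Phi|+B_0)/(1+B_0|\Phi|)$. Thus $1-|B|\ge(1-|\Phi|)(1-B_0)/(1+B_0)$, and
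\be
\mu^2\ge6\alpha\Big(n+\frac{1-B_0}{1+B_0}\Big)\ .
\ee
This is the boundary Schwarz inequality \cite{Osserman}, applied along a horocycle. So the minimal model has the smallest $r$ in the class \rf{bounded}.

Eliminating $N$ from \rf{rbound}, we obtain
\be\label{curv}
3\alpha\ \le\ \frac{27}{32}\,\frac{r^2}{(1-n_s)^3}\ ,
\ee
with equality for the minimal model. In that model the relation is accurate even at $N=55$. By \rf{nsr} with $k=0$, its right-hand side equals $3\alpha\,x(1+x)^2/(x+2/3)^3$, which differs from $3\alpha$ by less than $1.5\%$ for the entries of Table \ref{tab} with $f=\infty$. At large $f$, and for $A$ in the range \rf{Acond}, a measurement of $n_s$ and $r$ therefore determines the curvature of the moduli space, as it does for the exponential $\alpha$-attractors.

The bound also separates these models from the quadratic model of \cite{unif}, which has the same $n_s$. Its polynomial regime requires $\mu\ll6\alpha/\sqrt{8N}$, and hence $r\ll3\alpha/N^2$. For $\alpha=1/3$ and $N=55$ this is $r\ll3\times10^{-4}$, whereas \rf{rbound} gives $r\gtrsim5\times10^{-3}$.

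\section{Other valleys}

Finally, we explain why these results do not contradict the usual universality of $\alpha$-attractors. Consider any smooth valley that reaches the boundary, with walls steep enough to confine the field. Let $\psi$ be the Euclidean length along it, measured from the boundary, and suppose that
\be
1-\Phi\bar\Phi\propto\psi^h\ ,\qquad \Lambda^4-U\propto\psi^j\qquad(\psi\to0)\ ,
\ee
with positive coefficients. Then $|da|\propto|d\psi|/\psi^h$. For $h=1$ the plateau is approached exponentially. For $h>1$ it is approached as $a^{-j/(h-1)}$, and \rf{SR} applies with $j\to j/(h-1)$. In both cases
\be
n_s=1-\frac2N\;\frac{j+h-1}{j+2h-2}\ .
\ee
The standard result $n_s=1-2/N$ belongs to trajectories that meet the boundary transversally, $h=1$, as all geodesics do. Along a tangent valley, the second-order pole of the metric acts as a pole of order $2h$, of the kind postulated in pole inflation \cite{Galante,Terada}. The horocycle, with $h=2$, is the only tangent valley that is an orbit of a one-parameter group of isometries. It is therefore the only one whose flatness can be protected by an axion shift symmetry.

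\section{Conclusions}

We have shown that the axion of hypernatural inflation can generate the observed perturbations. The cosine potential of \cite{hyper} corresponds to a hat that is concentric with the disk in which the breaking term is expanded. Otherwise the large $f$ limit turns the valley into a horocycle, and a smooth breaking term becomes a power-law plateau.

At large $N$ we found the following behavior.
\begin{itemize}
\item At large $f$, the minimal model predicts
\be
n_s=1-\frac3{2N}\ ,\qquad r=\frac{\sqrt{12\alpha}}{N^{3/2}}
\ee
for any fixed dilaton mass. All superpotentials of the class \rf{bounded} give the same $n_s$, and a value of $r$ at least as large.
\item A general smooth breaking term gives $n_s=1-4/(3N)$ if it has a nonzero slope along the valley at the point of tangency. It gives $n_s=1-3/(2N)$ if it has a nondegenerate maximum there.
\item If the dilaton in \rf{ET} is light and strongly displaced, $n_s$ remains between these two values.
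\item At finite $f$, the minimal model agrees with the data down to $f\approx3.4\,\alpha^{1/4}$, for at least a third of all initial angles.
\end{itemize}

We have not studied reheating, which fixes the precise value of $N$. Nor have we derived the function $F$ from a microscopic theory. The spectral index is insensitive to this function, but the value of $r$ in \rf{main} belongs to the minimal choice, and the lower bound requires \rf{bounded}. For the minimal model with $3\alpha=1,\dots,7$, large $f$ and a heavy dilaton, the prediction is $0.005\lesssim r\lesssim0.015$, within reach of planned B-mode experiments.

\appendix

\section{Observational predictions at finite $f$}

\subsection{Validity of the single-field description}\label{app:range}

The hat \rf{hat} gives the radial field the mass squared $m^2=8V_0/f^2$. Its valley has the geodesic curvature $\kappa=\partial_\vp\ln\sinh(\vp/L)=\sqrt{L^{-2}+f^{-2}}$. In the minimal model $|F|^2\propto D/(1+D)$, where
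\be
D=\frac{|\Phi|^2}{1-|\Phi|^2}=\frac{(|Z|-c)^2+4c\,|Z|\sin^2\frac a{2f}}{(1-c^2)(1-|Z|^2)}\ .
\ee
Since $|Z|/(1-|Z|^2)\propto\sinh(\vp/L)$, in the valley $\partial_\vp D=\kappa D$. The radial force from the breaking term is thus $\kappa|F|^2/(1+D)\le\kappa\Lambda^4$.

During the axion stage the energy density is at most $\Lambda^4$. So the centrifugal force is $\kappa\dot a^2\le2\kappa\Lambda^4$, the turning rate obeys $\Omega^2\le2\kappa^2\Lambda^4$, and $H^2\le\Lambda^4/3$. The relative change of the decay constant $\kappa\,\delta\vp$, and the ratios $\Omega^2/m^2$ and $H^2/m^2$, are then all small if
\be
\Lambda^4\,(1+\kappa^2)\ll m^2\ .
\ee
This condition can be met for any $f$ and $\alpha$ by a choice of $V_0$. We assume it below.

\subsection{Slow-roll predictions}\label{app:closed}

In terms of $x=k^{-1}\tan^2(a/2f)$, the potential \rf{Va} is $V=\Lambda^4x/(1+x)$, and $dx/da=2\sqrt x\,(1+kx)/\mu$. Therefore
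\be
\epsilon=\frac12\Big(\frac{V_a}V\Big)^2=\frac{2(1+kx)^2}{\mu^2x(1+x)^2}\ ,\qquad
\frac{dN}{dx}=\frac{\mu^2}4\,\frac{1+x}{(1+kx)^2}\ .
\ee
Integration from the point $x_e$ where $\epsilon=1$ gives
\be\label{Nx}
N=\mathcal N(x)-\mathcal N(x_e)\ ,\qquad
\mathcal N(x)=\frac{\mu^2}{4k^2}\left[\ln(1+kx)-(1-k)\frac{kx}{1+kx}\right].
\ee
From $1-n_s=d\ln(V/\epsilon)/dN$ and $r=16\epsilon$ we find
\be\label{nsr}
1-n_s=\frac{4(1+kx)(2+3x+kx^2)}{\mu^2x(1+x)^2}\ ,\qquad r=\frac{32(1+kx)^2}{\mu^2x(1+x)^2}\ .
\ee
For $k=1$ and $\mu=2f$ these are the predictions of natural inflation. For $k\to0$ one has $\mathcal N=\mu^2(x^2+2x)/8$, and the limit $x\gg1$ gives \rf{P}.

\section{Bounds on the spectral index}\label{app:bounds}

The three bounds used in the text follow from one observation. Let $w=1/(1-n_s)$. In each case below, the leading-order expressions for $N$ and $w$ are increasing functions of one parameter, and both vanish when it does. Hence $N(1-n_s)=N/w$ is an average of $dN/dw$, and it is enough to bound this derivative.

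{\it Finite decay constant.} Put $y=kx$ and take $x\gg1$, $k\ll1$ in \rf{Nx} and \rf{nsr}. This amounts to keeping only $V=\Lambda^4(1-\mu^2\sigma^2)$, so the result applies to any model \rf{taylor} with $\nu=0$ and $\mu^2>0$:
\be
N=\frac{4f^4}{\mu^2}\Big[\ln(1+y)-\frac y{1+y}\Big]\ ,\qquad
w=\frac{4f^4}{\mu^2}\,\frac{y^2}{(1+y)(3+y)}\ ,\qquad
\frac{dN}{dw}=\frac32+\frac{y^2}{6+4y}\ .
\ee
The derivative increases with $y$, so $N(1-n_s)$ increases from $3/2$. At $y=3$ the square bracket equals $\ln4-3/4\approx0.636$, and $N(1-n_s)=\frac83(\ln4-3/4)<1.7$. The condition $y\le3$ is equivalent to $f^4\ge N\mu^2/(4\ln4-3)\approx0.393\,N\mu^2$. This proves \rf{fbound}.

{\it Two competing terms.} For $V=\Lambda^4(1-\nu/a-\mu^2/a^2)$ with $\nu,\mu^2>0$, put $\xi=\nu a/(2\mu^2)$. On the plateau $N=\int\Lambda^4\,da/V_a$ and $1-n_s=-2V_{aa}/\Lambda^4$, so
\be
N=\frac{8\mu^6}{\nu^4}\int_0^\xi\frac{\tilde\xi^3\,d\tilde\xi}{1+\tilde\xi}\ ,\qquad
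w=\frac{4\mu^6}{\nu^4}\,\frac{\xi^4}{3+2\xi}\ ,\qquad
\frac{dN}{dw}=\frac43+\frac1{3(1+\xi)(2+\xi)}\ .
\ee
The derivative lies between $4/3$ and $3/2$, which gives the statement made after \rf{odd}.

{\it Light dilaton.} From \rf{largeA},
\be
\frac{dw}{dz}=\frac{A^2L^2}4\,\frac{z^4(35+33z+6z^2)}{(1+z)^3(7+3z)^2}\ ,\qquad
\frac{dN}{dw}=\frac{(7+3z)^2}{35+33z+6z^2}\ .
\ee
The last expression can be written in two ways,
\be
\frac{dN}{dw}=\frac43+\frac{3(z-1)^2+4}{3(35+33z+6z^2)}=\frac32-\frac{7+15z}{2(35+33z+6z^2)}\ .
\ee
It lies strictly between $4/3$ and $3/2$, which proves \rf{window}.

\end{document}
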